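# Integration of Cocycles along Fibres and Riemann–Roch–Grothendieck Formulae for Differential Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p:X\to S$ be a holomorphic submersion with fibres of dimension $n$. A continuous basic Hochschild $2n$-cocycle of the algebra $\mathrm{Diff}_n$ turns Hochschild chains of fibrewise differential operators into differential forms on $X$. For cycles of every degree with support proper over $S$, we identify the fibre integral of this form, in the Dolbeault cohomology of $S$, with that of the small time limit of a heat density. The limit exists pointwise for arbitrary Hermitian metrics. When $S$ is a point, this corrects the local Lefschetz number formula of Ramadoss [*SIGMA* **7** (2011), 010] and removes its bounded geometry hypothesis. We deduce a Riemann–Roch–Grothendieck formula for differential operators on coherent sheaves, which extends the Engeli–Felder theorem from compact manifolds to proper holomorphic maps.

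## 1. Introduction

**1.1.** Let $E$ be a holomorphic vector bundle on a complex manifold $X$ of dimension $n\geq1$. Put $\mathrm{Diff}_n=\mathbb C[[y_1,\dots,y_n]][\partial_1,\dots,\partial_n]$, and fix a continuous, normalized, $GL(n)$-basic Hochschild $2n$-cocycle $\psi$ of this algebra (see Section 3.2). Let $c_{2n}$ be the sum, with signs, of the chains obtained from $1[y_1|\partial_1|\cdots|y_n|\partial_n]$ by permuting the bracketed entries. We write
$$C_\psi=(2\pi i)^n\,\psi(c_{2n}).$$
The number $\psi(c_{2n})$ is the ratio $[\psi]/[\tau_{2n}]$ of [R], where $\tau_{2n}$ is the explicit cocycle of [FFS].

Formal geometry attaches a differential form $f_{E,\psi}(\alpha)$ to each completed Hochschild chain $\alpha$ of the Dolbeault algebra of differential operators on $E$. If $X$ is compact and $D$ is a global holomorphic differential operator, the theorem of Engeli and Felder [EF], stated there for $\tau_{2n}$, reads
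$$\int_Xf_{E,\psi}(D)=C_\psi\sum_j(-1)^j\operatorname{tr}D|_{H^j(X,E)}.$$
The main theorem of Ramadoss [R, Theorem 1] is a local version. For $E$ of bounded geometry and a compactly supported $0$-cycle $\alpha$, with component $\alpha_0$ of antiholomorphic degree zero, it asserts that
$$\int_Xf_{E,\psi}(\alpha)=C_\psi\lim_{t\to\infty}\operatorname{str}\big(\alpha_0e^{-t\Delta_E}\big).\tag{1}$$

Both statements concern the map from $X$ to a point. We replace this map by a holomorphic map, the bundle by a coherent sheaf, and the number by a cohomology class. The right side of (1) must first be changed: formula (1) is false as stated, because there are cycles with $\alpha_0=0$ and nonzero integral (Section 3.5).

**1.2.** From now on, $p:X\to S$ is a holomorphic submersion of complex manifolds with fibres of dimension $n\ge1$. It need not be proper. Let $E$ be a *cohesive module* on $X$ [Bl]. This is a graded smooth vector bundle of finite rank, with an operator $Q$ of total degree one on $\Omega_X^{0,\bullet}(E)$ such that $Q^2=0$ and $[Q,\beta]=\bar\partial\beta$ for all $(0,\bullet)$-forms $\beta$. Holomorphic vector bundles are examples.

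Choose local coordinates $(s,z)$ with $p(s,z)=s$, and a smooth frame of $E$. Let $\mathcal A_E$ be the sheaf of operators on $\Omega^{0,\bullet}_X(E)$ which are locally finite sums
$$\sum_I a_I\partial_z^I,\qquad a_I\in\Omega_X^{0,\bullet}(\operatorname{End}E).$$
Here $\partial_z$ acts on the coefficients of a form. This is a sheaf of DG-algebras with differential $\dot a=[Q,a]$. Let $\mathcal C_E$ be its completed Hochschild complex over $S$ (Section 2.1). In Section 3.2 we extend $f_{E,\psi}$ to $\mathcal C_E$.

Choose any Hermitian metric $h$ on the fibres and any degree preserving $(1,0)$-connection $\nabla$ on $E$ along the fibres. Let $\iota_l$ be contraction with $\partial/\partial\bar z_l$, and put
$$v_l=\sum_jh^{j\bar l}\nabla_{\partial/\partial z_j},\qquad \delta=-\sum_lv_l\iota_l,\qquad H=[Q,\delta].$$
We regard $d\bar z$ and $d\bar s$ as parallel. Their transition functions are antiholomorphic, so $\delta$ is globally defined. For a Hermitian holomorphic bundle with its Chern connection on a single Kähler manifold, $\delta=\bar\partial^*$ and $H=\Delta_E$. In general $H$ is not self-adjoint. Define the *heat density*
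$$\theta_t(a_0[a_1|\cdots|a_k])(x)=\operatorname{str}\Big(\int_{t_0+\dots+t_k=t}a_0e^{-t_0H}[\delta,a_1]e^{-t_1H}\cdots[\delta,a_k]e^{-t_kH}\,dt_1\cdots dt_k\Big)(x,x),\tag{2}$$
where all $t_j\geq0$. Here $e^{-tH}$ stands for any properly supported heat parametrix along the fibres. The choice affects (2) only by $O(t^\infty)$.

**1.3.** Our main result is the following. We write $p_!$ for sections whose support is proper over $S$.

**Theorem 1.** *(i) The limit $\theta=\lim_{t\to0}\theta_t$ exists in the $C^\infty$ topology. It is polydifferential in $a_0,\dots,a_k$, and so extends to $\mathcal C_E$.*

*(ii) Let $V$ be a holomorphic vector bundle on $S$, and let $\alpha\in\Gamma(S,V\otimes_{\mathcal O_S} p_!\mathcal C_E)$ be a cycle of any degree $q$. Then both integrals below are $\bar\partial$-closed, and*
$$\int_{X/S}f_{E,\psi}(\alpha)=C_\psi\int_{X/S}\theta(\alpha)\qquad\text{in }H^q(S,V).$$

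No Kähler, completeness or bounded geometry condition is imposed. The case $S=\mathrm{pt}$, $q=0$ replaces (1).

**1.4.** For an endomorphism $u$ of a perfect complex $M$ on $S$, put
$$\operatorname{ch}(u)=\operatorname{tr}\big(u\,e^{-\operatorname{At}(M)/2\pi i}\big)\in\bigoplus_jH^j(S,\Omega_S^j).$$
The Atiyah class $\operatorname{At}$ is normalized so that the curvature represents it for a Hermitian bundle.

A coherent sheaf is *globally bounded* if it has finite local free resolutions of uniformly bounded total rank. This is automatic for vector bundles, for sheaves with compact support, and over relatively compact open sets. Such a sheaf has a cohesive resolution $E$. Lifting the vector fields of $S$ to $E$ produces a Kodaira–Spencer form $\kappa$, which is a closed section of $p^{-1}\Omega^1_S\otimes\mathcal A_E$ of degree one (Section 4.2).

**Theorem 2.** *Let $\mathcal F$ be a globally bounded coherent sheaf on $X$ with support proper over $S$, and let $E$ be a cohesive resolution of it. Let $D$ be a holomorphic differential operator on $\mathcal F$ along the fibres. Then $D$ is induced by a closed section $a$ of $\mathcal A_E$ of degree zero with support proper over $S$. For any such $a$,*
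$$\int_{X/S}f_{E,\psi}\big(a\,e^{-\kappa/2\pi i}\big)=C_\psi\operatorname{ch}(Rp_*D)\qquad\text{in }\bigoplus_jH^j(S,\Omega^j_S).$$

The support of $\mathcal F$ may be singular, and $\mathcal F$ need not be flat over $S$. The theorem therefore covers any proper holomorphic map of manifolds $g:Y\to S$ and operators commuting with $g^{-1}\mathcal O_S$: embed $Y$ in $X=Y\times S$ as the graph of $g$.

For a vector bundle and $S=\mathrm{pt}$, we recover the Engeli–Felder theorem. The components with $j>0$ are not determined by the Lefschetz numbers of the fibres. For example, let $L$ be a line bundle on $S$, and let $X$ be the projective bundle with $p_*\mathcal O(1)=L\oplus\mathcal O_S$. A first order operator $D$ on $\mathcal O(1)$ induces $\operatorname{diag}(1,-1)$. All its fibrewise Lefschetz numbers vanish, while $\operatorname{ch}(Rp_*D)=\operatorname{ch}(L)-1$.

**1.5.** For vector bundles on compact manifolds, the resolution of the graph can be eliminated. Consider the completed Hochschild complex of $\Omega^{0,\bullet}_S$ over $\mathbb C$. The Hochschild–Kostant–Rosenberg map
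$$\operatorname{hkr}(b_0[b_1|\cdots|b_k])=\frac{b_0\,\partial b_1\cdots\partial b_k}{(2\pi i)^k\,k!}$$
identifies the degree zero cohomology of its global sections with $\bigoplus_jH^j(S,\Omega_S^j)$.

**Theorem 3.** *Let $g:Y\to S$ be any holomorphic map of compact complex manifolds, with $\dim Y=n$. Let $D$ be a holomorphic differential operator on a vector bundle $E$ over $Y$ which commutes with $g^{-1}\mathcal O_S$. For every completed Hochschild $0$-cycle $\beta$ of $\Omega_S^{0,\bullet}$,*
$$\int_Yf_{E,\psi}(D\,g^*\beta)=C_\psi\int_S\operatorname{hkr}(\beta)\operatorname{ch}(Rg_*D)\operatorname{td}(S),$$
*where $D$ multiplies the zeroth entry of $g^*\beta$.*

By Serre duality, this formula with $\psi=\tau_{2n}$ determines $\operatorname{ch}(Rg_*D)$.

**1.6.** We indicate how these results relate to earlier work. For $D=1$, Riemann–Roch–Grothendieck in Hodge cohomology is due to O'Brian, Toledo and Tong [OTT], and was refined in [BSW]. We use [OTT] only in Theorem 3, for the diagonal of $S$. Endomorphisms of order zero are treated in the algebraic setting in [KP]. Felder and Tang [FT] extend the Engeli–Felder theorem to compact group actions. Lefschetz classes and trace formulae for $\mathcal D$-modules appear in [Gu, Ch, RTT], in sheaf theoretic or $K$-theoretic terms. Theorem 3 with $g=\mathrm{id}$ and $D=1$ is a form of the algebraic index theorem; compare [BNT, R2]. What we add is a local formula for the whole class $\operatorname{ch}(Rp_*D)$, for operators of any order.

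The construction of $f_{E,\psi}$ follows [EF, R], and the completed complex goes back to [FLS]. We take from [R] the strategy of comparing two functionals by adding a direct summand and localizing to a ball. Expression (2) is of the type introduced in [JLO]. Engeli and Felder use it with $\bar\partial^*$ in place of $\delta$, and retain the nonpositive part of its Laurent expansion. For the Hodge Laplacian, the local index theorem of [Bi] requires a $\partial\bar\partial$-closed Hermitian form. Our choice of $\delta$ gives convergence for every metric, by a one-sided variant of Getzler's filtration as presented in [Po].

**Conventions.** Complexes are cohomologically graded, commutators are graded, and the Koszul sign rule is in force. The forms $ds_l$ are odd. We identify $\mathcal O_S$ with $(\Omega_S^{0,\bullet},\bar\partial)$ in the derived category $\mathrm D(\mathcal O_S)$. A *chart* is an open set $S'\times B\subset X$, with $B$ a coordinate ball, on which $p$ is the projection.

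## 2. The relative Hochschild complex and the heat density

**2.1. The complex $\mathcal C_E$.** We use two known facts.

- **(C1)** A cohesive module is locally isomorphic, linearly over $\Omega^{0,\bullet}_X$, to the Dolbeault complex of a bounded complex of finite free $\mathcal O_X$-modules ([Bl], [BSW, Section 5]).
- **(C2)** A globally bounded coherent sheaf is quasi-isomorphic to $(\Omega_X^{0,\bullet}(E),Q)$ for some cohesive module $E$ ([Bl] in the compact case, [CHL, Theorem 8.3] in general).

Let $X_k$ be the $(k+1)$-fold fibre product of $X$ over $S$. Put
$$\mathcal C_E=\bigoplus_{k\geq0}\mathcal A_{E^{\boxtimes(k+1)}}\big|_X[k],$$
where $|_X$ denotes germs along the diagonal of $X_k$. Sections $a_j$ of $\mathcal A_E$ give a *decomposable* chain $a_0[a_1|\cdots|a_k]$. With $\epsilon_j=|a_0|+\dots+|a_j|-j$, the differential is
$$\begin{aligned}b(a_0[a_1|\cdots|a_k])={}&\dot a_0[a_1|\cdots|a_k]-\sum_{j=1}^k(-1)^{\epsilon_{j-1}}a_0[\cdots|\dot a_j|\cdots]\\&+(-1)^{\epsilon_0}a_0a_1[a_2|\cdots|a_k]+\sum_{j=1}^{k-1}(-1)^{\epsilon_j}a_0[\cdots|a_ja_{j+1}|\cdots]\\&-(-1)^{(|a_k|-1)\epsilon_{k-1}}a_ka_0[a_1|\cdots|a_{k-1}].\end{aligned}\tag{3}$$
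On general chains, the products are computed by the Leibniz rule and restriction to a partial diagonal. The differential is $p^{-1}\mathcal O_S$-linear. Chains of order zero form a subcomplex $\mathcal C_E^{(0)}$. For a vector bundle and $S=\mathrm{pt}$, the complex $\mathcal C_E$ is that of [R], with degrees negated.

The terms of $\mathcal C_E$ are $C^\infty_X$-modules through the zeroth factor, hence soft. Since $p_!$ has finite cohomological dimension, $p_!\mathcal C_E$ computes $Rp_!\mathcal C_E$.

By Taylor's formula in the last $k$ factors, a chain supported in a chart agrees along the diagonal, to any given order, with a finite sum of decomposable chains. Their entries $a_0$ can be taken to vanish outside the support of the given chain. Consequently polydifferential operators on $\mathcal A_E$ which are multilinear over $\Omega^{0,\bullet}_S$ extend to $\mathcal C_E$. Identities between them, or between their fibre integrals, may be checked on decomposable chains in a chart.

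In a chart, let $c(z)$ be the normalized cycle obtained from $c_{2n}$ by writing $z$ for $y$.

**Proposition 1.** *(i) The only cohomology sheaf $\mathcal H$ of $\mathcal C_{\mathcal O}$ lies in degree $-2n$. On a chart it is the free $p^{-1}\mathcal O_S$-module generated by $c(z)$.*

*(ii) The inclusions $\mathcal C_{\mathcal O}\to\mathcal C_{\mathcal O\oplus E}$ and $\mathcal C^{(0)}_{\mathcal O}\to\mathcal C^{(0)}_{\mathcal O\oplus E}$ are quasi-isomorphisms.*

*Proof.* Work at a point $x$. By (C1), we may take $F=\mathcal O\oplus E$ to be a bounded complex of free modules. Filtering by $k$ and applying the Dolbeault lemma on each $X_k$, we may restrict to chains with holomorphic coefficients. Filter these by the total order of the operators. Both filtrations are increasing, exhaustive and bounded below.

Let $R_k$ be the ring $\mathcal O_{X_k,x}$ with the symbols $\xi$ of the $n(k+1)$ fibre derivatives adjoined. Put $R=R_0$ and $A=\operatorname{End}_R(R\otimes F)$. The associated graded complex is the Hochschild complex of $A$, with terms the $R_k$-modules $A^{\boxtimes(k+1)}$. Let $e\in A$ be the projection onto the summand $R$, and form the bar complex
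$$N_F=\bigoplus_{k\geq0}eA\boxtimes A^{\boxtimes k}\boxtimes Ae\,[k].$$
The outer factors make it a complex of $R_1$-modules. Inserting $e$ on the left contracts it onto $eAe=R$. Since $R_{k+1}$ is flat over $R_1$, it is an increasing union of bounded complexes of flat modules. Hence $R\otimes_{R_1}N_F$ computes $R\otimes^L_{R_1}R$.

On the other hand $Ae\otimes_ReA=A$, so $R\otimes_{R_1}N_F$ is our associated graded complex. The inclusion $N_{\mathcal O}\to N_F$ is a map between two such resolutions of $R$. Thus the first map in (ii) is a quasi-isomorphism on each graded piece. This proves (ii), since $\mathcal C^{(0)}$ is the piece of order zero.

For (i) we follow Brylinski [Br], with $s$ as a parameter. The Koszul resolution identifies $\operatorname{Tor}^{R_1}_k(R,R)$ with the $k$-forms in $dz,d\xi$ over $R$. The next differential of the spectral sequence is the Poisson boundary. The symplectic star operator turns it, up to sign, into the de Rham differential in $(z,\xi)$ on forms of degree $2n-k$. By the Poincaré lemma, only $\mathcal O_{S,p(x)}\,dz_1d\xi_1\cdots dz_nd\xi_n$ survives. Its generator is the symbol of $c(z)$. ∎

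**2.2. Convergence of the heat density.** In a chart $Q=\bar\partial+\gamma$, with $\gamma\in\Omega^{0,\bullet}_X(\operatorname{End}E)$. Therefore
$$H=-\sum_l\big(v_l\partial_{\bar z_l}+\dot v_l\iota_l+v_l[\gamma,\iota_l]\big).\tag{4}$$
The operators $v_l$, $\dot v_l$ and $v_l[\gamma,\iota_l]$ lie in $\mathcal A_E$ and have order at most one. Give $\partial_{z_j}$, $\partial_{\bar z_j}$, $\partial_t$ the symbols $\xi_j$, $-\bar\xi_j$, $i\tau$. Then $H$ is a fibrewise operator, linear over $\Omega_S^{0,\bullet}$, with scalar principal symbol $|\xi|^2=\sum h^{j\bar l}\xi_j\bar\xi_l$.

We use the Volterra pseudodifferential calculus ([BGS], [Po, Section 1]) along the fibres, with coefficients in $\Omega_S^{0,\bullet}$. The following standard facts are local, hold with smooth parameters, and do not require self-adjointness.

- **(V1)** A Volterra operator $P$ has a kernel $P_t(x,x')$ which vanishes for $t<0$ and is smooth for $t>0$. Properly supported operators compose by convolution in $t$, with the usual formula for symbols. A smoothing Volterra operator has a kernel which is $O(t^\infty)$ in the $C^\infty$ topology.
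- **(V2)** The operator $\partial_t+H$ has a properly supported parametrix $G$, unique modulo smoothing operators. As $t\to0^+$, $G_t\to1$ on smooth sections.
- **(V3)** As $t\to0^+$, $P_t(x,x)$ has an asymptotic expansion in the $C^\infty$ topology. Its terms are the inverse Fourier transforms, at $(0,t)$, of the homogeneous components of the symbol.

Put $a'=[\delta,a]$ and
$$\rho(a_1,\dots,a_k)=Ga_1'G\cdots a_k'G.$$
The precise meaning of (2) is $\operatorname{str}\,(a_0\rho(a_1,\dots,a_k))_t(x,x)$. The supertrace is taken over $\Lambda(d\bar z)\otimes E$, with values in $\Lambda(d\bar s)$.

Let $r=i\tau+|\xi|^2$. In a fixed chart, say that $P$ has *weight at most $w$* if each homogeneous component of its symbol is a finite sum of terms
$$c\,\xi^I\bar\xi^J\iota^Kr^{-m},\qquad c\in\Omega_X^{0,\bullet}(\operatorname{End}E),\quad m\in\mathbb Z,\quad |J|+|K|-m\leq w.$$
Note that $|I|$ does not enter the inequality. Thus elements of $\mathcal A_E$ have weight at most zero, whatever their order.

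**Proposition 2.** *Weights add under composition, and $G$ has weight at most $-1$. If $P$ has weight at most $w$, then $\operatorname{str}P_t(x,x)$ has an asymptotic expansion in integer powers $t^l$ with $l\geq-1-w$.*

*Proof.* Differentiating $r^{-m}$ in $z$, $\bar z$, $\xi$ or $\bar\xi$ raises $m$ by one and $|J|$ by at most one. Moving $\iota^K$ past a coefficient does not increase $|K|$. The first assertion follows from the composition formula.

Let $G^0$ have symbol $r^{-1}$. By (4), $\partial_t+H$ has weight at most one. So $N=1-(\partial_t+H)G^0$ has negative order and weight at most zero. Hence $G\sim G^0\sum_jN^j$ has weight at most $-1$.

By (V3), a term with $m\leq0$ contributes nothing to $P_t(x,x)$ for $t>0$. A term with $m\geq1$ contributes
$$c\,\iota^K\,\frac{t^{m-1}}{(m-1)!}\,\pi^{-2n}\int_{\mathbb C^n}\xi^I\bar\xi^Je^{-t|\xi|^2}d\mathrm{vol}(\xi)\;d\mathrm{vol}(z),\tag{5}$$
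where $d\mathrm{vol}$ is Lebesgue measure. The integral vanishes unless $|I|=|J|$, by invariance of $|\xi|^2$ under $\xi\mapsto e^{i\vartheta}\xi$. In that case it is a multiple of $t^{-n-|J|}$. The supertrace of $c\,\iota^K$ over $\Lambda(d\bar z)$ vanishes unless $|K|=n$. The surviving power of $t$ is therefore $m-1-|K|-|J|\geq-1-w$. ∎

*Proof of Theorem 1(i).* Each $a_j'$ has weight at most one. So $a_0\rho(a_1,\dots,a_k)$ has weight at most $k-(k+1)=-1$, and the limit exists by Proposition 2. Only the symbol component of degree $-2n-2$ contributes to it. By the composition formula, this component is polydifferential in the coefficients of the $a_j$. ∎

**2.3. The cocycle identity.** Let $K$ be an $\Omega_S^{0,\bullet}$-linear fibrewise operator whose kernel is smooth, with support proper over $S$. Put $\operatorname{Str}K=\int_{X/S}\operatorname{str}K(x,x)$. For any $\Omega_S^{0,\bullet}$-linear fibrewise differential operator $A$,
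$$\operatorname{Str}[A,K]=0,\qquad\operatorname{Str}[Q,K]=\bar\partial\operatorname{Str}K.\tag{6}$$
The first identity is integration by parts. For the second, use a partition of unity and note that in a chart $Q$ differs from $\sum_ld\bar s_l\,\partial_{\bar s_l}$ by such an operator $A$.

**Proposition 3.** *The map $\int_{X/S}\theta:p_!\mathcal C_E\to\Omega_S^{0,\bullet}$ is an $\mathcal O_S$-linear map of complexes.*

*Proof.* It suffices to treat decomposable chains in a chart, with the support of $a_0$ proper over $S$. Modulo smoothing Volterra operators,
$$[Q,G]=0,\qquad[Q,a']=[H,a]-(\dot a)',\qquad G[H,a]G=aG-Ga.$$
Also $(a_1a_2)'=a_1'a_2+(-1)^{|a_1|}a_1a_2'$. With $e_j=\epsilon_j-|a_0|$, the Leibniz rule gives
$$\begin{aligned}[Q,\rho(a_1,\dots,a_k)]={}&-\sum_{j=1}^k(-1)^{e_{j-1}}\rho(\dots,\dot a_j,\dots)+a_1\rho(a_2,\dots,a_k)\\&+\sum_{j=1}^{k-1}(-1)^{e_j}\rho(\dots,a_ja_{j+1},\dots)-(-1)^{e_{k-1}}\rho(a_1,\dots,a_{k-1})a_k.\end{aligned}\tag{7}$$
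Multiply on the left by $(-1)^{|a_0|}a_0$, add $\dot a_0\rho(a_1,\dots,a_k)$, and apply $\operatorname{Str}$. Use (6) on the left side, and again to move $a_k$ to the front in the last term. Comparing with (3), we obtain
$$\bar\partial\int_{X/S}\theta_t(\alpha)=\int_{X/S}\theta_t(b\alpha)+O(t^\infty).$$
Now let $t\to0$. ∎

## 3. Differential forms computing the heat cocycle

**3.1. Fedosov differentials along the fibres.** Let $\Omega_p^\bullet$ be the smooth de Rham complex of $X$ modulo the ideal generated by the $ds_l$. By the Poincaré lemma along the fibres and the Dolbeault lemma on $S$, it resolves $p^{-1}\mathcal O_S$. Fibre integration is a map of complexes $p_!\Omega_p^\bullet[2n]\to\Omega_S^{0,\bullet}$.

Let $J(E)_x$ be the space of Taylor series at $x$, along the fibre, of smooth sections of $E$, modulo the ideal generated by the $\bar z_j-\bar z_j(x)$. A chart and a frame identify $J(E)_x$ with $\mathbb C[[y]]\otimes E_0$, where $y=z-z(x)$ and $E_0$ is the typical fibre. For $\sigma\in\Omega^{0,\bullet}_X(E)$ and $a=\sum a_I\partial_z^I$, put
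$$\tilde\sigma=\sum_K\frac{y^K}{K!}\partial_z^K\sigma,\qquad\tilde a=\sum_I\tilde a_I\partial_y^I,\qquad\omega_0=\tilde\gamma-\sum_jdz_j\,\partial_{y_j}.$$
Then $\tilde a\tilde\sigma=\widetilde{a\sigma}$ and $(d+\omega_0)\tilde\sigma=\widetilde{Q\sigma}$. The $\tilde\sigma$ generate $\Omega_p^\bullet(J(E))$ over $\Omega_p^\bullet$ modulo any power of $(y)$. Hence the operators $\tilde a$ and $d+\omega_0$ do not depend on the chart or frame, and $(d+\omega_0)^2=0$.

Let $\mathfrak m\subset J(\mathcal O)$ be the maximal ideal. A *formal trivialization* consists of a smooth splitting of $\mathfrak m\to\mathfrak m/\mathfrak m^2=T^*_{X/S}$ and a smooth graded splitting of $J(E)\to E$. These exist by a partition of unity, and they identify $J(E)$ with $\widehat{\operatorname{Sym}}\,T^*_{X/S}\otimes E$.

In a chart, this identification differs from the previous one by a smooth family $u$ of formal changes of coordinates and frame. Put $\hat a=u\tilde au^{-1}$ and $\omega=u\omega_0u^{-1}-du\,u^{-1}$. These are forms with values in $\operatorname{End}E_0\otimes\mathrm{Diff}_n$, and
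$$\widehat{a_1a_2}=\hat a_1\hat a_2,\qquad d\hat a+[\omega,\hat a]=\hat{\dot a},\qquad d\omega+\omega^2=0.\tag{8}$$
On overlaps, $\hat a$ and $\omega$ change by gauge transformations with values in $GL(n)\times\prod_jGL(E_0^j)$.

**3.2. The map $f_{E,\psi}$.** The cocycle $\psi$ is *continuous* if, on arguments of bounded order, it depends on finitely many Taylor coefficients. It is *normalized* if it vanishes when a bracketed entry is $1$. It is *$GL(n)$-basic* if it is $GL(n)$-invariant and
$$\sum_j(-1)^j\psi(D_0[D_1|\cdots|D_j|y_k\partial_l|D_{j+1}|\cdots|D_{2n-1}])=0\quad\text{for all }k,l.$$

For $m_j\in\Omega_p^\bullet\otimes\operatorname{End}E_0$, put
$$\psi^E(m_0D_0[m_1D_1|\cdots|m_{2n}D_{2n}])=(-1)^{\sum j|m_j|}\operatorname{str}(m_0\cdots m_{2n})\,\psi(D_0[D_1|\cdots|D_{2n}]),$$
and let $\psi^E$ vanish on chains of other lengths. Since $\psi$ is a cocycle, $\psi^E$ is a map of complexes to $\Omega_p^\bullet[2n]$. Writing $(-\omega)^j$ for $j$ consecutive entries $-\omega$, define
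$$f_{E,\psi}(a_0[a_1|\cdots|a_k])=\sum_{j_0+\dots+j_k=2n-k}\psi^E\big(\hat a_0[(-\omega)^{j_0}|\hat a_1|(-\omega)^{j_1}|\cdots|\hat a_k|(-\omega)^{j_k}]\big).\tag{9}$$

**Proposition 4.** *Formula (9) defines a $p^{-1}\mathcal O_S$-linear map of complexes $\mathcal C_E\to\Omega_p^\bullet[2n]$. For $E=\mathcal O$, its class in the derived category is independent of the formal trivialization.*

*Proof.* Inserting $-\omega$ in all possible ways is the Maurer–Cartan twist of [EF, Section 2.4]. By (8), it intertwines the Hochschild differentials formed with $d+[\omega,\cdot\,]$ and with $d$. So (9) is a map of complexes in each chart. It is polydifferential because $\psi$ is continuous.

A gauge transformation conjugates $\hat a$ and $\omega$, which does not change (9). It also adds to $\omega$ a one-form $\nu$ with values in $\mathfrak{gl}_n\oplus\operatorname{End}^0E_0$. The derivative of (9) along the path $\omega+\lambda\nu$ is a sum over all insertions of $\nu$. It vanishes because $\psi$ is basic and normalized. Thus the local maps glue.

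Let $E=\mathcal O$. Both complexes have cohomology only in degree $-2n$, so the derived morphism is determined by its value on $c(z)$. This value is $\psi(uc_{2n}u^{-1})$, where $u$ is a formal coordinate change tangent to the identity. Join $u$ to the identity by a smooth path $u_\lambda$ of such changes. The derivative of $u_\lambda c_{2n}u_\lambda^{-1}$ is an inner derivation applied to a cycle, and is therefore a boundary. So the value is always $\psi(c_{2n})$. ∎

Suppose the choices on a direct sum $E_1\oplus E_2$ are direct sums of choices on $E_1$ and $E_2$. Then $\omega$, $\delta$ and $G$ are block diagonal. Hence both $f$ and $\theta$ are compatible with the inclusions $\mathcal C_{E_j}\to\mathcal C_{E_1\oplus E_2}$.

**3.3. A cycle supported in a chart.** Let $U=S'\times B$ be a chart. Choose $\eta=\phi\,d\bar z_1\cdots d\bar z_n$ with $\phi\in C_c^\infty(B)$ and $\int_B\eta\,dz_1\cdots dz_n=1$. By (3),
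$$\alpha_U=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\eta\,[z_{\sigma(1)}|\cdots|z_{\sigma(n)}]$$
is a cycle of degree zero in $p_!\mathcal C_{\mathcal O}$ over $S'$.

**Proposition 5.** *We have $\int_{X/S}f_{\mathcal O,\psi}(\alpha_U)=\psi(c_{2n})$ and $\int_{X/S}\theta(\alpha_U)=(2\pi i)^{-n}$.*

*Proof.* By Proposition 4 applied to $U$, we may compute the first integral with $u=1$. Then $-\omega=\sum dz_j\,\partial_j$ and $\hat z_j=z_j+y_j$. Formula (9) gives
$$f_{\mathcal O,\psi}(\alpha_U)=\sum_K\frac{\partial_z^K\phi}{K!}\,\psi(y^Kc_{2n})\;d\bar z_1\cdots d\bar z_n\,dz_1\cdots dz_n,$$
where $y^K$ multiplies the zeroth entry. The sum is finite, and the terms with $K\neq0$ integrate to zero.

For the second integral, $[\delta,z_j]=-\sum_lh^{j\bar l}\iota_l$. The Volterra operator defining $\theta_t(\alpha_U)$ therefore has order $-2n-2$, with leading symbol
$$(-1)^n\,n!\,\det(h^{j\bar l})\;\eta\,\iota_1\cdots\iota_n\,r^{-n-1}.$$
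We have $\operatorname{str}(d\bar z_1\cdots d\bar z_n\,\iota_1\cdots\iota_n)=(-1)^{n+n(n-1)/2}$. So (5) gives
$$\theta(\alpha_U)=(-1)^{n(n-1)/2}\pi^{-n}\phi\,d\mathrm{vol}(z)=(2\pi i)^{-n}\eta\,dz_1\cdots dz_n.\qquad∎$$

**3.4. Proof of Theorem 1(ii).** By Propositions 3 and 4, both integrals are closed, and
$$\Phi_E=\int_{X/S}(f_{E,\psi}-C_\psi\theta):\ p_!\mathcal C_E\to\Omega_S^{0,\bullet}$$
is a map of complexes. It suffices to show that $\Phi_E=0$ in $\mathrm D(\mathcal O_S)$. The theorem then follows on tensoring with $V$ and taking hypercohomology.

The map $\Phi_E$ factors through $\Phi_{\mathcal O\oplus E}$. By Proposition 1(ii), the latter vanishes if $\Phi_{\mathcal O}$ does. So let $E=\mathcal O$.

By Proposition 1(i), the $j$-th cohomology sheaf of $p_!\mathcal C_{\mathcal O}$ has stalk $H_c^{2n+j}(X_s,\mathcal H)$ at $s$, where $X_s=p^{-1}(s)$. It vanishes for $j>0$. The target has cohomology only in degree zero, so $\Phi_{\mathcal O}$ is determined by the induced maps
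$$H_c^{2n}(X_s,\mathcal H)\to\mathcal O_{S,s}.$$
Top degree cohomology with compact supports is right exact. Hence the source is the sum of the images of the modules $H_c^{2n}(B,\mathcal H)$, taken over the charts $U=S'\times B$ meeting $X_s$.

Each of these modules is free of rank one over $\mathcal O_{S,s}$. The class of $\alpha_U$ generates it, because the linear form $\int_{X/S}\theta$ takes this class to a unit. By Proposition 5, $\Phi_{\mathcal O}(\alpha_U)=0$. ∎

**3.5. Remarks on formula (1).** Let $S$ be a point and $E$ a nonzero holomorphic vector bundle. On a ball $U$, write $E=\mathcal O\oplus E_1$. Then $\alpha_U$ is a compactly supported $0$-cycle of $\mathcal C_E$. By Theorem 1, the integral of $f_{E,\psi}(\alpha_U)$ does not depend on the formal trivialization, so it equals $\psi(c_{2n})$ by Proposition 5.

But $\alpha_U$ has antiholomorphic degree $n$, and its component $\alpha_0$ is zero. Thus (1) fails for every such $X$ and $E$ when $[\psi]\neq0$. The step at fault is [R, Theorem 4(2)], which is quoted there from earlier work. The Engeli–Felder theorem is not affected.

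Including the other components of $\alpha$ would not rescue the limit $t\to\infty$. For a nontrivial degree zero line bundle on an elliptic curve, $\Delta_E$ is invertible. Expression (2), formed with the true heat operator, then decays exponentially.

## 4. Integrating along a proper holomorphic map

**4.1. Traces on the direct image.** Suppose the cohomology sheaves of $E$ have support proper over $S$. Then $M=p_!\Omega_X^{0,\bullet}(E)$ represents $Rp_*E$. It is perfect, by Grauert's coherence theorem and the smoothness of $S$. Its trace is the morphism
$$R\mathcal Hom(M,M)\simeq M\otimes^LM^\vee\to\mathcal O_S.$$

Let $a$ be a closed section of $V\otimes p_!\mathcal A_E$ of degree $q$. It is a Hochschild cycle, and it induces $a_*:M\to V\otimes M[q]$.

**Proposition 6.** *We have $\operatorname{tr}(a_*)=\int_{X/S}\theta(a)$ in $H^q(S,V)$.*

*Proof. Step 1.* Let $\mathcal K$ be the sheaf on $S$ of the operators $K$ of Section 2.3, with differential $[Q,\cdot\,]$. We show that $\operatorname{Str}:\mathcal K\to\mathcal O_S$ agrees, in $\mathrm D(\mathcal O_S)$, with the action on $M$ followed by the trace.

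Put $E'=E^\vee\otimes\Omega^n_{X/S}[n]$ and $M'=p_!\Omega_X^{0,\bullet}(E')$. Fibre integration gives a pairing $\langle\,,\rangle:M'\otimes M\to\Omega_S^{0,\bullet}$. Taking kernels identifies $\mathcal K$ with the direct image, with proper supports, of the Dolbeault complex of $E\boxtimes E'$ on $X\times_SX$.

The Künneth map $M\otimes^LM'\to\mathcal K$ is a quasi-isomorphism. Indeed, by the projection formula this reduces to base change for $Rp_*E'$ along $p$, which is locally a projection $S'\times B\to S'$. The cone of the base change map has bounded coherent cohomology, by Grauert's theorem. It becomes acyclic after tensoring with the Koszul complex of any slice $S'\times\{z\}$, again by the projection formula. So it is acyclic by Nakayama's lemma.

The Künneth map sends $m\otimes m'$ to the operator $\sigma\mapsto m\langle m',\sigma\rangle$, whose supertrace is $(-1)^{|m||m'|}\langle m',m\rangle$. Thus the action of $\mathcal K$ on $M$ becomes the map $M\otimes^LM'\to M\otimes^LM^\vee$ defined by the pairing, and $\operatorname{Str}$ becomes this map followed by evaluation. This proves the claim.

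*Step 2.* For $t>0$, put
$$P_t=1-\Big[Q,\ \delta\int_0^tG_\lambda\,d\lambda\Big].$$
This operator commutes with $Q$ and is homotopic to the identity of $M$. The Volterra operators $[Q,G]$ and $(\partial_t+H)G-1$ are smoothing. By (V1) and (V2), $P_t-G_t$ therefore has a smooth kernel which is $O(t^\infty)$.

Hence $aP_t$ is a closed section of $V\otimes\mathcal K$. By Step 1, $\operatorname{Str}(aP_t)$ represents $\operatorname{tr}(a_*)$. It tends to $\int_{X/S}\theta(a)$ as $t\to0$.

*Step 3.* On a noncompact $S$, a limit of exact forms need not be exact, so we exhibit a primitive. By (6),
$$\frac d{dt}\operatorname{Str}(aP_t)=\pm\bar\partial\operatorname{Str}(a\delta G_t).$$
The operator $a\delta G$ has weight at most zero. By Proposition 2, $\operatorname{Str}(a\delta G_t)=c/t+w_t$, with $w_t$ bounded in the $C^\infty$ topology as $t\to0$. Integrating,
$$\operatorname{Str}(aP_1)-\operatorname{Str}(aP_\varepsilon)=\pm\Big(\bar\partial\int_\varepsilon^1w_t\,dt-\log\varepsilon\;\bar\partial c\Big).$$
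The left side and the integral both converge as $\varepsilon\to0$, so $\bar\partial c=0$. Therefore
$$\operatorname{Str}(aP_1)-\int_{X/S}\theta(a)=\pm\bar\partial\int_0^1w_t\,dt.\qquad∎$$

**4.2. Proof of Theorem 2.** We first construct $a$. By definition, $D$ is given by an $\mathcal O_X$-linear map $J^m\mathcal F\to\mathcal F$ for some $m$, where $J^m$ denotes holomorphic $m$-jets along the fibres. The functor $J^m$ is exact and preserves locally free sheaves.

Let $\mathcal A_E^{\leq m}$ be the subcomplex of operators of order at most $m$. By (C1), it is locally the Dolbeault complex of $\mathcal Hom(J^mF,F)$, for a bounded free complex $F$ quasi-isomorphic to $\mathcal F$. Its cohomology sheaves are thus $\mathcal Ext^j(J^m\mathcal F,\mathcal F)$, and they vanish for $j<0$. Since its terms are soft,
$$H^0\,\Gamma(X,\mathcal A_E^{\leq m})=\operatorname{Hom}(J^m\mathcal F,\mathcal F).$$
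So some closed section $a_1$ induces $D$.

Outside $Z=\operatorname{supp}\mathcal F$, the complex $\mathcal A_E^{\leq0}$ is acyclic, so $1=[Q,w]$ there for some $w$. Choose a smooth function $\chi$ which vanishes near $Z$ and equals $1$ outside a closed neighbourhood of $Z$ that is proper over $S$. Then $a=a_1(1-[Q,\chi w])$ is closed, induces $D$, and has support proper over $S$.

Next we construct $\kappa$. By a partition of unity, there is an operator $\nabla^S$ which in every chart has the form
$$\nabla^S=\sum_lds_l\,(\partial_{s_l}+b_l),$$
with $b_l\in\mathcal A_E$ of degree zero and order at most one. Put $\kappa=[Q,\nabla^S]$. Since $[Q,\partial_{s_l}]=-\partial_{s_l}\gamma$, this is a closed section of $p^{-1}\Omega_S^1\otimes\mathcal A_E$.

The operator $\nabla^S$ is a connection on each term of the complex of $\mathcal O_S$-modules $M$. It therefore splits the first jet sequence of $M$ termwise, and $\kappa_*=\operatorname{At}(M)$. Also $a_*=Rp_*D$. Apply Proposition 6 and Theorem 1 to the cycle $a\kappa^j$, with $V=\Omega_S^j$ and $q=j$. This gives
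$$\int_{X/S}f_{E,\psi}(a\kappa^j)=C_\psi\operatorname{tr}\big(Rp_*D\circ\operatorname{At}(M)^j\big).$$
Divide by $(-2\pi i)^jj!$ and sum over $j$. ∎

**4.3. Proof of Theorem 3.** Regard $S\times S$ and $X=Y\times S$ as families over the second factor, and put $\tilde g=g\times\mathrm{id}$. Let $L$ be a cohesive resolution of the structure sheaf $\mathcal O_\Delta$ of the diagonal of $S\times S$. A $(1,0)$-connection on $L$ along the second factor gives a form $\kappa$ of order zero. By Proposition 1(ii), the cycle $e^{-\kappa/2\pi i}$ is cohomologous, in $\bigoplus_j\Omega_S^j\otimes\mathcal C^{(0)}_{\mathcal O\oplus L}$, to a global cycle $\zeta$ of $\bigoplus_j\Omega_S^j\otimes\mathcal C^{(0)}_{\mathcal O}$.

*Step 1.* The operator $D$ involves only holomorphic derivatives. It therefore commutes with pullbacks of all smooth $(0,\bullet)$-forms on $S$, as one sees by replacing their coefficients at a point by holomorphic Taylor polynomials. So $D$ acts on $F=E\otimes\tilde g^*(\mathcal O\oplus L)$, and $\alpha\mapsto D\,\tilde g^*\alpha$ is a map of complexes from sections of $\mathcal C^{(0)}_{\mathcal O\oplus L}$ to sections of $\mathcal C_F$.

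Since $\tilde g$ is transverse to the diagonal, $E\otimes\tilde g^*L$ resolves the direct image of $E$ under the graph embedding. Theorem 2 and the compatibility of $f$ with direct sums give
$$\int_{X/S}f_{E,\psi}(D\,\tilde g^*\zeta)=\int_{X/S}f_{E\otimes\tilde g^*L,\psi}\big(D\,e^{-\tilde g^*\kappa/2\pi i}\big)=C_\psi\operatorname{ch}(Rg_*D)\tag{10}$$
in cohomology. On the left we use a formal trivialization pulled back from $Y$.

*Step 2.* We compute $\operatorname{hkr}(\zeta)$, where $\operatorname{hkr}$ is applied along the first factor. Let $\nabla^1$ be the direct sum of $\partial$ on $\mathcal O$ and a $(1,0)$-connection on $L$, both along that factor.

In (2), replace $\delta$ by $\nabla^1/2\pi i$ and $H$ by the nilpotent form $[Q,\nabla^1]/2\pi i$. Put $t=1$ and take the pointwise supertrace over $\mathcal O\oplus L$. Identity (7) now holds exactly, with the same proof. We obtain a map of complexes from $\mathcal C^{(0)}_{\mathcal O\oplus L}$ to $(\Omega^{\bullet,\bullet}_{S\times S},\bar\partial)$ which extends $\operatorname{hkr}$. Hence $\operatorname{hkr}(\zeta)$ is cohomologous to
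$$\operatorname{str}\big(e^{-\kappa/2\pi i}\,e^{-[Q,\nabla^1]/2\pi i}\big).$$
The sum $\kappa+[Q,\nabla^1]$ represents the Atiyah class of $L$. The two summands commute in cohomology, since $[[Q,\nabla^1],\kappa]=[Q,[\nabla^1,\kappa]]$. Thus
$$\operatorname{hkr}(\zeta)=\operatorname{ch}(\mathcal O_\Delta)=\Delta_*\big(\operatorname{td}(S)^{-1}\big)\tag{11}$$
in Hodge cohomology. The last equality is the theorem of [OTT] for the diagonal embedding $\Delta$.

*Step 3.* Let $\varphi$ be a $\bar\partial$-closed sum of $(j,j)$-forms on $S$. Multiply $\zeta$ by $\varphi$ in the second factor and integrate over that factor. Since $S$ is compact, the result is a completed Hochschild $0$-cycle $\beta_\varphi$ on the first factor. By (11) and (10),
$$\operatorname{hkr}(\beta_\varphi)=\varphi\operatorname{td}(S)^{-1},\qquad\int_Yf_{E,\psi}(D\,g^*\beta_\varphi)=C_\psi\int_S\varphi\operatorname{ch}(Rg_*D).$$
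Take $\varphi=\operatorname{hkr}(\beta)\operatorname{td}(S)$. Then $\beta_\varphi$ is cohomologous to $\beta$, because $\operatorname{hkr}$ is injective on cohomology. The theorem follows. ∎

## References

[BGS] R. Beals, P. Greiner, N. Stanton, The heat equation on a CR manifold, *J. Differential Geom.* **20** (1984), 343–387.

[Bi] J.-M. Bismut, A local index theorem for non Kähler manifolds, *Math. Ann.* **284** (1989), 681–699.

[BSW] J.-M. Bismut, S. Shen, Z. Wei, Coherent sheaves, superconnections, and RRG, arXiv:2102.08129.

[Bl] J. Block, Duality and equivalence of module categories in noncommutative geometry I, arXiv:math/0509284.

[BNT] P. Bressler, R. Nest, B. Tsygan, Riemann–Roch theorems via deformation quantization I, II, arXiv:math/9904121, arXiv:math/0002115.

[Br] J.-L. Brylinski, A differential complex for Poisson manifolds, *J. Differential Geom.* **28** (1988), 93–114.

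[Ch] H.-Y. Chen, A Riemann–Roch formula for traces of algebraic differential operators, arXiv:1103.5282.

[CHL] J. Chuang, J. Holstein, A. Lazarev, Maurer–Cartan moduli and theorems of Riemann–Hilbert type, *Appl. Categ. Structures* **29** (2021), 685–728.

[EF] M. Engeli, G. Felder, A Riemann–Roch–Hirzebruch formula for traces of differential operators, *Ann. Sci. Éc. Norm. Supér.* **41** (2008), arXiv:math/0702461.

[FFS] B. Feigin, G. Felder, B. Shoikhet, Hochschild cohomology of the Weyl algebra and traces in deformation quantization, *Duke Math. J.* **127** (2005), 487–517.

[FLS] B. Feigin, A. Losev, B. Shoikhet, Riemann–Roch–Hirzebruch theorem and topological quantum mechanics, arXiv:math/0401400.

[FT] G. Felder, X. Tang, Equivariant Lefschetz number of differential operators, arXiv:0706.1021.

[Gu] S. Guillermou, Lefschetz class of elliptic pairs, *Duke Math. J.* **85** (1996), 273–314.

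[JLO] A. Jaffe, A. Lesniewski, K. Osterwalder, Quantum K-theory I. The Chern character, *Comm. Math. Phys.* **118** (1988), 1–14.

[KP] G. Kondyrev, A. Prikhodko, Equivariant Grothendieck–Riemann–Roch theorem via formal deformation theory, arXiv:1906.00172.

[OTT] N. O'Brian, D. Toledo, Y. L. Tong, A Grothendieck–Riemann–Roch formula for maps of complex manifolds, *Math. Ann.* **271** (1985), 493–526.

[Po] R. Ponge, A new short proof of the local index formula and some of its applications, *Comm. Math. Phys.* **241** (2003), arXiv:math/0211333.

[R] A. C. Ramadoss, Integration of cocycles and Lefschetz number formulae for differential operators, *SIGMA* **7** (2011), 010.

[R2] A. C. Ramadoss, A variant of the Mukai pairing via deformation quantization, arXiv:1103.5312.

[RTT] A. C. Ramadoss, X. Tang, H.-H. Tseng, Hochschild Lefschetz class for $\mathcal D$-modules, arXiv:1203.6885.
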